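\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

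\title[Brill--Noether theory for pairs]{Brill--Noether theory for pairs of moduli spaces on K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the loci $\hom(E,F)\ge k$ in a product of two moduli spaces of stable objects on a K3 or abelian surface. When the two Mukai vectors form a basis of the lattice of a wall, and stability is taken next to that wall, we prove that the Petri map is injective at every point. The loci are then empty, or irreducible and of expected dimension with rational singularities. A Euclidean algorithm decides which are non-empty and gives their birational types. For positive definite lattices we prove expected dimension for almost all unimodular pairs, and for all of them in the Kuznetsov component of a very general cubic fourfold.
\end{abstract}

\maketitle

\section{Introduction}

Bayer, Chen and Jiang \cite[Question 1.1]{BCJ} asked when the loci in a product of two moduli spaces along which $\Hom(E,F)$ jumps have expected dimension. They treated the product $\Hilb_n(S)\times S$, and suggested that birational correspondences between the loci should reach much further. In this paper we allow both factors to have arbitrary dimension.

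We work over $\CC$. Let $\cD$ be the derived category of a projective K3 or abelian surface $S$, or the Kuznetsov component of a smooth cubic or Gushel--Mukai fourfold. Let $\cN$ be its numerical Grothendieck group, with the Mukai pairing $\langle\ ,\ \rangle=-\chi$. All stability conditions lie in the distinguished component of the stability manifold.

\begin{definition}\label{def:uni}
Let $v,w\in\cN$ and $\Lambda=\ZZ v+\ZZ w$. The pair $(v,w)$ is \emph{unimodular} for a stability condition $\sigma$ with central charge $Z$ if $Z(v),Z(w)$ is a positively oriented $\RR$-basis of $\CC$ and one of the following holds.
\begin{itemize}
\item[(W)] $\sigma$ lies next to a wall with lattice $\Lambda$: it is a sufficiently small perturbation of a stability condition $\sigma_0$ with $\Lambda=\{u\in\cN\mid Z_0(u)\in\RR\}$.
\item[(L)] $Z(\cN)=Z(\Lambda)$.
\end{itemize}
\end{definition}

Let $M(v)$ and $M(w)$ be the moduli spaces of $\sigma$-stable objects. We choose even shifts of $E\in M(v)$ and $F\in M(w)$ so that their phases satisfy $\phi(E)<\phi(F)<\phi(E)+1$. The \emph{Brill--Noether loci} are
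\[
\BN_k(v,w)=\{(E,F)\mid \hom(E,F)\ge k\}\subset M(v)\times M(w),
\]
with their determinantal scheme structure. Throughout we put $l=k+\langle v,w\rangle$. For $k,l\ge0$ the expected dimension is
\[
\rho_k(v,w)=v^2+w^2+4-kl .
\]
The \emph{Petri map} of the pair is
\[
\mu\colon \Hom(E,F)\otimes\Ext^1(F,E)\to\Ext^1(E,E)\oplus\Ext^1(F,F),\qquad f\otimes g\mapsto(gf,fg).
\]

\begin{theorem}\label{thm:main}
Let $(v,w)$ be unimodular, and assume that $\Lambda$ is not positive semi-definite; this is automatic in case \textup{(W)}. Let $k,l\ge1$.
\begin{enumerate}
\item The Petri map is injective at every point of $M(v)\times M(w)$.
\item If $\BN_k(v,w)$ is non-empty, it is irreducible, normal and Cohen--Macaulay of dimension $\rho_k(v,w)$. It has rational singularities, and its singular locus is $\BN_{k+1}(v,w)$.
\item A finite algorithm with input $v^2,w^2,\langle v,w\rangle,k$ decides whether $\BN_k(v,w)$ is non-empty. If so, the algorithm produces a basis $v',w'$ of $\Lambda$ such that $\BN_k(v,w)$ is birational to an \'etale locally trivial Grassmannian bundle over an open subset of $M(v')\times M(w')$.
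\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:scope}
The theorem applies to \emph{any} two Mukai vectors on $S$ that span a saturated sublattice and satisfy $\langle v,w\rangle^2>v^2w^2$. Indeed, take $Z_0=\langle\Omega_1+i\Omega_2,-\rangle$ for very general vectors $\Omega_1\in\Lambda_\RR$ and $\Omega_2\in\Lambda^\perp_\RR$ of positive square. For one choice of the sign of $\Omega_2$, this is the central charge of a stability condition \cite{Br}, and (W) holds.

The stability condition depends on the pair, so in general $M(v)$ and $M(w)$ are not Gieseker moduli spaces. They are Gieseker moduli spaces when, for instance, $S$ has Picard rank one and $v,w$ have positive ranks and equal slopes. Then the vertical wall borders both Gieseker chambers.
\end{remark}

For the remaining lattices we prove the following.

\begin{theorem}\label{thm:positive}
Let $(v,w)$ be unimodular with $\Lambda$ positive semi-definite, so that every positively oriented basis of $\Lambda$ is unimodular. Let $k,l\ge1$.
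\begin{enumerate}
\item If $\min(k,l)\le2$, then $\BN_k(v,w)$ is empty, or Cohen--Macaulay of pure dimension $\rho_k(v,w)$.
\item If $\Lambda$ is positive definite, the same holds for all $k$ outside a set of bases of density zero. More precisely, there are only $O(N^{1-\epsilon})$ exceptions with $v^2,w^2\le N$, for some $\epsilon>0$.
\item If $\cD$ is the Kuznetsov component of a cubic fourfold with $\cN\cong A_2$, for example a very general one, the same holds for all $k$ and all bases.
\end{enumerate}
\end{theorem}

Example \ref{ex:sharp} shows that neither hypothesis of Theorem \ref{thm:main} can be dropped. We do not determine the exceptional bases in Theorem \ref{thm:positive}(2).

\subsection{Previous results}
The earlier results of this kind that we know have one factor of dimension at most two, or concern specific pairs. When $v^2=-2$, the space $M(v)$ is a point. This is the setting of Lazarsfeld's proof of the Petri theorem \cite{L}, of the reflections of Markman \cite{M} and Yoshioka \cite{Y1}, and of Bayer's wall-crossing argument \cite{B}.

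When $v^2=0$, the space $M(v)$ is a surface. Here the results include those of Bayer--Li \cite{BL} and Chien \cite{Chi} on abelian surfaces, the theorem of \cite{BCJ}, and its extension to higher rank by Zhao \cite{Z}. See \cite{NY,GGS,CGOT} for smooth models of these loci and for quiver versions. The results of \cite{BCJ,Z} also cover surfaces with non-trivial canonical class.

With both squares positive, smoothness of $G^1(v,w)$, defined below, is known for Hecke correspondences, where $w-v$ is the class of a point \cite{N}. Chen \cite{Ch} computed the loci for a pair of roots of $A_2$, where both factors are the variety of lines on a cubic fourfold. Li, Lin, Pertusi and Zhao \cite{LLPZ} gave dimension estimates for jumping loci of pairs in the Kuznetsov component of a cubic threefold.

\subsection{Proofs}
As in the second proof in \cite{BCJ}, we alternate Serre duality with a correspondence. Here the correspondence replaces $F$ by the cone of $E\otimes V\to F$, for a subspace $V\subset\Hom(E,F)$. The argument that such cones are stable goes back to \cite{M,Y1}, and induction along unimodular pairs is used in \cite{LLPZ}. We show that both operations preserve the kernel of the Petri map.

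The main difficulty is that the cone may be larger than $F$, so that the induction is blocked. Proposition \ref{prop:spread} resolves this. Using the Kronecker quiver, it shows that three independent morphisms force the existence of stable objects in a whole sector of $\Lambda$. If the induction were blocked, this sector would contain a class of square less than $-2$. These tools are developed in Section \ref{sec:mut} and applied in Section \ref{sec:euclid}. In Section \ref{sec:pos} we combine them with bend-and-break and lattice reduction.

\section{Mutations of Brill--Noether loci}\label{sec:mut}

\subsection{Moduli spaces and adjacent pairs}
The Serre functor of $\cD$ is $[2]$, and the kernel in $\cN_\RR$ of any central charge is negative definite. In case (W) the kernel of $Z_0$ meets $\Lambda_\RR$ non-trivially, so $\Lambda$ is not positive semi-definite. We use the following known facts.

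\begin{theorem}[\cite{BM,Y2,BLMNPS,PPZ}]\label{thm:moduli}
Let $u\in\cN$ be primitive, and suppose that all semistable objects of class $u$ are stable. Then $M(u)\neq\emptyset$ if and only if $u^2\ge-2$, or $u^2\ge0$ in the abelian case. If non-empty, $M(u)$ is a smooth irreducible projective symplectic variety of dimension $u^2+2$, and the moduli stack is a $\mathbb G_m$-gerbe over it. If $u^2\ge2$ and we are not in the abelian case, then $M(u)$ is of K3$^{[n]}$-type and the Mukai homomorphism $\theta\colon u^\perp\to H^2(M(u),\ZZ)$ is an isometry. Here $u^\perp$ is taken in the topological Mukai lattice.
\end{theorem}

Fix a unimodular pair. Its lattice $\Lambda$ is saturated in $\cN$. We treat the two cases of Definition \ref{def:uni} together by means of a subcategory $\cT\subset\cD$.

In case (L), put $\cT=\cD$. In case (W), let $\mathcal A$ be the finite length abelian category of $\sigma_0$-semistable objects of phase one, and let $\cT$ be the triangulated subcategory it generates. As $Z$ maps the non-zero objects of $\mathcal A$ to the left half-plane, it defines a stability condition on $\cT$. The stable objects depend only on the orientation that $Z$ induces on $\Lambda$. For each primitive $u\in\Lambda$, those of class $u$ are the stable objects for any sufficiently small perturbation of $\sigma_0$ to the same side of the wall. For $u=v,w$, this is the meaning of ``sufficiently small'' in (W).

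From now on stability refers to $\cT$. For primitive $u\in\Lambda$, Theorem \ref{thm:moduli} applies to $M(u)$, and $M(-u)\cong M(u)$ by a shift. The central charge maps all objects of $\cT$ into the oriented lattice $Z(\Lambda)$. Pulling back its determinant gives an integral alternating form $\det$ on $K_0(\cT)$ and on $\Lambda$. We now let $(v,w)$ denote any basis of $\Lambda$ with $\det(v,w)=1$.

\begin{definition}
An \emph{adjacent pair} is a pair $(E,F)$ of stable objects with classes in $\Lambda$, such that $\det(E,F)=1$ and $\phi(E)<\phi(F)<\phi(E)+1$.
\end{definition}

For such a pair, stability and Serre duality give $\Ext^i(E,F)=0$ for $i\ne0,1$. The \emph{rotated} pair $(F,E[1])$ is again adjacent. It has the same Petri map, up to the order of factors and summands. As $\hom(F,E[1])=\hom(E,F)+\langle v,w\rangle$, we have an equality of sets
\begin{equation}\label{eq:rot}
\BN_k(v,w)=\BN_l(w,-v).
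\end{equation}

Universal families $\mathcal E,\mathcal F$ exist \'etale locally on $M(v)\times M(w)$. Locally, the relative $R\mathcal Hom(\mathcal E,\mathcal F)$ is a complex of vector bundles $\partial\colon A^0\to A^1$, and $\BN_k(v,w)$ is a degeneracy locus of $\partial$. So for $k,l\ge0$ its components have dimension at least $\rho_k$, and it is Cohen--Macaulay if equality holds. Let
\[
G^k(v,w)=\{(E,F,V)\mid V\subset\Hom(E,F),\ \dim V=k\}
\]
be the space of rank $k$ subbundles of $A^0$ killed by $\partial$. It is proper, and it maps onto $\BN_k(v,w)$ with Grassmannians as fibres.

Near a given point $(E,F)$, we may choose $\partial$ to vanish at that point. Its derivative there is, up to sign,
\begin{gather*}
\tau\colon\Ext^1(E,E)\oplus\Ext^1(F,F)\to\Hom\bigl(\Hom(E,F),\Ext^1(E,F)\bigr),\\
\tau(\alpha,\beta)(f)=\beta f-f\alpha .
\end{gather*}
This is Serre dual to $\mu$, up to a sign on each summand. Write $K(E,F,V)$ for the kernel of $\mu$ on $V\otimes\Ext^1(F,E)$. The tangent space to $G^k$ is an extension of $\{(\alpha,\beta)\mid\tau(\alpha,\beta)|_V=0\}$ by $\Hom(V,\Hom(E,F)/V)$. Hence
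\begin{equation}\label{eq:tangent}
\dim T_{(E,F,V)}G^k(v,w)=\rho_k(v,w)+\dim K(E,F,V).
\end{equation}

\subsection{Mutations}
Let $(E,F)$ be adjacent and let $0\ne V\subset\Hom(E,F)$. Consider the triangle
\begin{equation}\label{eq:triangle}
C[-1]\xrightarrow{\ i\ }E\otimes V\xrightarrow{\ \ev\ }F\xrightarrow{\ p\ }C .
\end{equation}
We omit shifts from the notation for morphisms.

\begin{lemma}\label{lem:cone}
The object $C$ is stable, with $\phi(F)<\phi(C)<\phi(E)+1$. The pair $(C[-1],E)$ is adjacent, and $i$ embeds $V^*$ in $\Hom(C[-1],E)$. For $k\ge1$ this gives isomorphisms
\begin{equation}\label{eq:mut}
G^k(kv-w,v)\cong G^k(v,w)\cong G^k(w,kw-v),
\end{equation}
and the three spaces have the same $\rho_k$.
\end{lemma}

\begin{proof}
Put $\psi=\phi(E)+1$. The Harder--Narasimhan factors of $C$ have phases in $[\phi(F),\psi]$. The integer $\det(E,-)$ is positive on stable objects with phase in $[\phi(F),\psi)$ and zero on those of phase $\psi$. As $\det(E,C)=1$, exactly one stable factor of $C$ has phase less than $\psi$.

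So if $C$ is not stable, there is a non-zero map $T\to C$ with $T$ stable of phase $\psi$. As $\Hom(T,F)=0$, the composite $T\to E[1]\otimes V$ is non-zero. Thus $T\cong E[1]$, and the composite is given by some $0\ne f\in V$. Its composite with $\ev$ is $f$, but is also zero, a contradiction. The phase of $C$ is read off from its class $w-kv$.

The map $V^*\to\Hom(C[-1],E)$ is injective because $\Hom(F,E)=0$. The dual argument applies to the cone of $E\to F\otimes V^*$. Both constructions work in families over any base, and they are inverse to each other by \eqref{eq:triangle}. This gives \eqref{eq:mut}. Finally, $v^2+w^2-k\langle v,w\rangle$ is unchanged by both substitutions.
\end{proof}

We call the isomorphisms \eqref{eq:mut} \emph{mutations}. For $V=\CC f$, define
\[
\kappa_f\colon\Hom(E,F)/\CC f\to\Ext^1(C,C),\qquad h\mapsto p\,h\,i .
\]

\begin{lemma}\label{lem:kernel}
We have $K(E,F,V)\cong K(C[-1],E,V^*)$. If $V=\CC f$, both spaces are isomorphic to $\ker\kappa_f$.
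\end{lemma}

\begin{proof}
Let $\tr_V\colon\Ext^1(E\otimes V,E\otimes V)\to\Ext^1(E,E)$ be the partial trace. By definition,
\begin{align*}
K(E,F,V)&=\{g\colon F\to E[1]\otimes V\mid \ev g=0,\ \tr_V(g\ev)=0\},\\
K(C[-1],E,V^*)&=\{g'\colon E\otimes V\to C\mid g'i=0,\ \tr_V(ig')=0\}.
\end{align*}
Put $H=\Hom(F,C)/\CC p$. Apply $\Hom(F,-)$ and $\Hom(-,C)$ to \eqref{eq:triangle}, and use $\Hom(F,F)=\Hom(C,C)=\CC$. We find that $h\mapsto ih$ identifies $H$ with $\{g\mid\ev g=0\}$, and that $h\mapsto h\ev$ identifies $H$ with $\{g'\mid g'i=0\}$. So both kernels are identified with
\[
\{h\in H\mid\tr_V(i\,h\ev)=0\}.
\]
For the last claim, apply this description to $(C[-1],E,\CC i)$, whose triangle is a rotation of \eqref{eq:triangle}.
\end{proof}

\subsection{Families of cones}
Put $u=w-v$. On the space $\PP(V)$ of lines in $V$, the family
\begin{equation}\label{eq:family}
\cC=\Cone\bigl(E\boxtimes\cO(-1)\to F\boxtimes\cO\bigr)
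\end{equation}
consists of stable objects by Lemma \ref{lem:cone}. It defines a morphism $\varphi\colon\PP(V)\to M(u)$. Varying the differential of the cone shows that the derivative of $\varphi$ at $[f]$ is $\pm\kappa_f|_{V/\CC f}$.

\begin{lemma}\label{lem:lines}
The morphism $\varphi$ maps every line birationally onto its image. In particular $\varphi$ is finite, and $\kappa_f$ is injective on $V/\CC f$ for general $f\in V$.
\end{lemma}

\begin{proof}
Suppose that on some line $\varphi$ factors as $\varphi'\circ\pi$, where $\pi\colon\PP^1\to\PP^1$ has degree $a\ge0$. As the Brauer group of $\PP^1$ vanishes, $\varphi'$ comes from a family $\cC'$, and on the line we have $\cC\cong\pi^*\cC'\otimes\cO(m)$ for some $m$. Write the class of $\cC'$ as $u\boxtimes[\cO]+u'\boxtimes[\cO_{\rm pt}]$ with $u'\in\cN$. Pushing forward along the line gives $w=(m+1)u+au'$. But $w-(m+1)u$ is primitive in $\cN$, so $a=1$.

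A non-constant morphism from a projective space to a projective variety is finite. In characteristic zero it is therefore generically unramified.
\end{proof}

The next statement is the key to both theorems.

\begin{proposition}\label{prop:spread}
There are integers $b(x,y)\ge3$, indexed by coprime $x,y>0$ with $\frac12<\frac xy<2$, with the following properties.
\begin{enumerate}
\item If $G^3(v,w)\ne\emptyset$, then for each such $(x,y)$ there is an adjacent pair $(E',F')$ with
\[
[F']-[E']=yw-xv\qquad\text{and}\qquad\hom(E',F')\ge b(x,y).
\]
In particular, $M(yw-xv)$ is non-empty of dimension at least $b(x,y)-1$.
\item $b(x,y)\to\infty$ as $y\to\infty$ with $\frac35\le\frac xy\le\frac53$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(E,F,V)\in G^3(v,w)$. Let $\mathcal K$ be the category of linear maps $R_0\to R_1\otimes V$, with $R_0$ and $R_1$ finite-dimensional. These are the representations of the Kronecker quiver with three arrows, so $\mathcal K$ is hereditary. Choose complexes representing $E$ and $F$ such that $V$ lifts to a space of chain maps. Then
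\[
\Phi(R)=\Cone(E\otimes R_0\to F\otimes R_1)
\]
is an exact functor from $\mathcal K$ to complexes. It extends to a triangulated functor $\Phi\colon D^b(\mathcal K)\to\cT$. If $R$ has dimension vector $(x,y)$, then $\Phi R$ has class $yw-xv$.

Let $r(B,A)$ be the rank of the map $\Ext^1(B,A)\to\Ext^1(\Phi B,\Phi A)$. Say that a pair $(A,B)$ in $\mathcal K$ has \emph{type} $(\alpha,b,\beta)$ if $(\Phi A,\Phi B)$ is adjacent and
\[
r(A,A)\ge\alpha,\qquad r(B,A)\ge b,\qquad r(B,B)\ge\beta .
\]
We claim that if $b\ge1$, there is an extension $0\to A\to X\to B\to0$ such that
\begin{equation}\label{eq:types}
\begin{aligned}
(A,X)&\text{ has type }(\alpha,\ b-1+\alpha,\ b-1),\\
(X,B)&\text{ has type }(b-1,\ b-1+\beta,\ \beta).
\end{aligned}
\end{equation}

Let $W\subset\Hom(\Phi B[-1],\Phi A)$ be the image of $\Ext^1(B,A)$. The pair $(\Phi B[-1],\Phi A)$ is adjacent. By Lemma \ref{lem:lines} we can choose $\xi\in\Ext^1(B,A)$ such that $f=\Phi\xi$ is non-zero and $\kappa_f$ is injective on $W/\CC f$. Let $X$ be the extension with class $\xi$. By Lemma \ref{lem:cone}, the pairs $(\Phi A,\Phi X)$ and $(\Phi X,\Phi B)$ are adjacent.

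For $\eta\in\Ext^1(B,A)$, the class $\kappa_f(\Phi\eta)$ is, up to sign, the image under $\Phi$ of the composite $X\to B\xrightarrow{\eta}A[1]\to X[1]$. Hence $r(X,X)\ge b-1$. Next, consider the exact sequences
\begin{gather*}
\Ext^1(B,A)\to\Ext^1(X,A)\to\Ext^1(A,A)\to0,\\
0\to\Ext^1(\Phi B,\Phi A)/\CC f\to\Ext^1(\Phi X,\Phi A)\to\Ext^1(\Phi A,\Phi A).
\end{gather*}
The functor $\Phi$ maps the first to the second. So the image of $\Ext^1(X,A)$ surjects onto the image of $\Ext^1(A,A)$, with kernel containing $W/\CC f$. This gives $r(X,A)\ge b-1+\alpha$. The same argument with $\Hom(B,-)$ gives $r(B,X)\ge b-1+\beta$. The claim follows.

Now label a representation by the fraction $x/y$. The two simple representations, labelled $(\frac01,\frac10)$, map to $(F,E[1])$ and have type $(0,3,0)$. Applying \eqref{eq:types} repeatedly follows the Stern--Brocot tree, in which each positive fraction occurs once as the mediant of a pair. The first steps are as follows.
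\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\text{pair}&(\frac01,\frac10)&(\frac11,\frac10)&(\frac11,\frac21)&(\frac11,\frac32)&(\frac32,\frac21)&(\frac32,\frac53)\\ \hline
\text{type}&(0,3,0)&(2,2,0)&(2,3,1)&(2,4,2)&(2,3,1)&(2,4,2)
\end{array}
\]
The conditions $\alpha,\beta\ge1$ and $b\ge3$ are preserved by \eqref{eq:types}. So they hold for all descendants of $(\frac11,\frac21)$. For all descendants of $(\frac11,\frac32)$ and $(\frac32,\frac53)$ we have $\alpha,\beta\ge2$, so there $b$ increases at every step. The fractions less than one are treated symmetrically.

Define $b(x,y)$ as the middle entry of the type of the pair $(A,B)$ with mediant $x/y$, and take $(E',F')=(\Phi B[-1],\Phi A)$. The last assertion in (1) follows from Lemma \ref{lem:lines}.
\end{proof}

\subsection{Blocked triples}
Let $Q$ be an integral positive semi-definite symmetric bilinear form on $\Lambda$, and write $Q(u)=Q(u,u)$. Assume that $Q(u)>0$ whenever $u$ is primitive and $M(u)\ne\emptyset$. The \emph{size} of a basis $(v,w)$ is $Q(v)+Q(w)$. Rotation preserves the size and changes the sign of $Q(v,w)$. We have
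\[
Q(kv-w)-Q(w)=k\bigl(kQ(v)-2Q(v,w)\bigr).
\]
So if $Q(v,w)\ge0$ and $k\ge1$, the mutation that keeps the shorter vector lowers the size, unless
\[
0\le2Q(v,w)\le k\min\bigl(Q(v),Q(w)\bigr).
\]
In that case we call $(v,w,k)$ \emph{blocked}.

\begin{lemma}\label{lem:three}
Let $(v,w,k)$ be blocked, with $k\ge3$ and $G^k(v,w)\ne\emptyset$. Then there is a blocked triple $(v',w',3)$ with $G^3(v',w')\neq\emptyset$ and $\min(Q(v'),Q(w'))=\min(Q(v),Q(w))$.
\end{lemma}

\begin{proof}
It suffices to pass from $k\ge4$ to $k-1$. Note that $G^{k-1}(v,w)\ne\emptyset$. By symmetry assume $Q(v)\le Q(w)$, and put $t=Q(v,w)/Q(v)\le k/2$. If $t\le(k-1)/2$, we keep $(v,w)$. Otherwise put $z=(k-1)v-w$. Then
\[
Q(v,z)/Q(v)=k-1-t\in\bigl[1,\tfrac{k-1}2\bigr),
\]
and $Q(z)\ge Q(v)$ by the Cauchy--Schwarz inequality. So $(z,v,k-1)$ is blocked, and $G^{k-1}(z,v)\ne\emptyset$ by \eqref{eq:mut}.
\end{proof}

\section{Brill--Noether loci via a Euclidean algorithm}\label{sec:euclid}

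In this section $\Lambda$ is not positive semi-definite. Choose a primitive $\gamma\in\Lambda$ with $\gamma^2<-2$, so that $M(\pm\gamma)=\emptyset$. Put $\lambda=\det(\gamma,-)$, and measure size with the form $Q(v,w)=\lambda(v)\lambda(w)$.

\subsection{The Petri map}

\begin{proposition}\label{prop:unblocked}
If $k\ge1$ and $(v,w,k)$ is blocked, then $G^k(v,w)=\emptyset$.
\end{proposition}

\begin{proof}
Suppose otherwise. By Lemma \ref{lem:three} we may assume $k\le3$. The integers $\lambda(v)$ and $\lambda(w)$ are non-zero and have the same sign. Write $\lambda(w)/\lambda(v)=x/y$ with $x,y>0$ coprime. Then $yw-xv=\pm\gamma$, and being blocked means
\[
\frac2k\le\frac xy\le\frac k2 .
\]
This is impossible for $k=1$. For $k=2$ it gives $w-v=\pm\gamma$, which contradicts Lemma \ref{lem:cone}. For $k=3$, Proposition \ref{prop:spread} gives $M(\pm\gamma)\ne\emptyset$, again a contradiction.
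\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We show by induction on the size that $\mu$ is injective for every adjacent pair $(E,F)$. After a rotation we may assume $Q(v,w)\ge0$. Let $V=\Hom(E,F)$ and $k=\dim V$. If $k=0$ there is nothing to prove.

Otherwise $(v,w,k)$ is not blocked, by Proposition \ref{prop:unblocked}. So a mutation takes $(E,F,V)$ to a triple $(E',F',V^*)$ of smaller size. By Lemma \ref{lem:kernel},
\[
\ker\mu=K(E,F,V)\cong K(E',F',V^*).
\]
The last space is contained in the kernel of the Petri map of $(E',F')$, which vanishes by induction.
\end{proof}

It follows that $\tau$ is surjective everywhere. Thus $\partial$ defines, \'etale locally, a smooth morphism from $M(v)\times M(w)$ to a space of matrices. For $k,l\ge1$, the map $G^k\to\BN_k$ is the pull-back of the standard resolution of a generic determinantal variety of codimension $kl$. Such a variety is normal and Cohen--Macaulay with rational singularities, and is singular exactly along the next degeneracy locus \cite[Chapter II]{ACGH}, \cite[Chapter 6]{W}. This proves Theorem \ref{thm:main}(2) except for irreducibility. By \eqref{eq:tangent} and its description as a zero locus, $G^k(v,w)$ is smooth of pure dimension $\rho_k$ for every $k$.

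\subsection{Non-emptiness and birational type}
Starting from $(v,w,k)$ with $k\ge1$, repeat the following steps, always with $l=k+\langle v,w\rangle$ for the current triple.
\begin{enumerate}
\item[(i)] If $l\le0$, stop and return $(v,w,k)$.
\item[(ii)] If $Q(v,w)<0$, replace $(v,w,k)$ by $(w,-v,l)$.
\item[(iii)] If the triple is blocked, stop and return nothing. Otherwise replace it by $(kv-w,v,k)$ if $Q(v)\le Q(w)$, and by $(w,kw-v,k)$ if not.
\end{enumerate}
The size drops in each round, so the algorithm terminates. The next theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:algorithm}
The locus $\BN_k(v,w)$ is non-empty if and only if the algorithm returns a triple $(v',w',k')$ with $v'^2,w'^2\ge-2$, or $v'^2,w'^2\ge0$ in the abelian case. Then $G^k(v,w)$ is smooth and irreducible. It is birational to an \'etale locally trivial $\Gr(k',-\langle v',w'\rangle)$-bundle over a dense open subset of $M(v')\times M(w')$.
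\end{theorem}

\begin{proof}
In step (ii) we have $k,l\ge1$. So by \eqref{eq:rot}, the spaces $G^k(v,w)$ and $G^l(w,-v)$ are resolutions of the same reduced scheme. In step (iii), either $G^k$ is empty by Proposition \ref{prop:unblocked}, or it is replaced by an isomorphic space. Hence each step preserves non-emptiness, irreducibility and birational type.

For a returned triple, put $\chi=-\langle v',w'\rangle\ge k'$. Every pair in $M(v')\times M(w')$ has at least $\chi$ independent morphisms. So $G^{k'}(v',w')$ maps properly onto this product, with connected fibres. Being smooth, it is irreducible if the product is non-empty. It is a Grassmannian bundle over the complement of $\BN_{\chi+1}(v',w')$, a locus of codimension $\chi+1$. Now apply Theorem \ref{thm:moduli}.
\end{proof}

The same proof applies to any sequence of mutations, and of rotations with $k,l\ge1$, that ends with $l\le0$. We use this in the examples.

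\begin{example}
The known numerical criteria arise as follows.
\begin{enumerate}
\item Let $v^2=-2$. One mutation changes $l$ to $-l$. So $\BN_k(v,w)\ne\emptyset$ if and only if $(w-kv)^2\ge-2$, as in \cite{M,Y1}.
\item Let $v^2=0$ and $c=\langle v,w\rangle>0$. A mutation and a rotation take $(v,w,k)$ to $(v,w-kv,k-c)$. Let $D$ be the remainder of $k$ modulo $c$, and let $s$ be the sum of the positive terms of $k,k-c,k-2c,\dots$. Then $\BN_k(v,w)$ is birational to a $\Gr(D,c)$-bundle over $M(v)\times M(w-sv)$, where
\[
(w-sv)^2=w^2-kl-D(c-D).
\]
This gives the criterion of \cite{BL}. For $v=(0,0,1)$, $w=-(1,0,1-n)$ and $k=r$ on a K3 surface, it gives the criterion $2n\ge r(r+1)$ of \cite{BCJ}.
\end{enumerate}
\end{example}

\begin{example}
Let $S$ be a K3 surface of Picard rank one, and take the Gieseker moduli spaces for $v=(1,0,-1)$ and $w=(r,0,1-r)$ with $r\ge2$. Thus $M(v)=\Hilb_2(S)$. A mutation and a rotation keep $v$ and replace $(k,l)$ by $(4k-l,k)$. They preserve $k^2-4kl+l^2$, whose initial value is $2\rho_k-11$. If this number is positive, $k$ decreases until the process ends. All the classes $w-sv$ have non-negative square. So $\BN_k(v,w)\ne\emptyset$ whenever $\rho_k\ge6$.

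For instance, if $r=12$, then $\BN_8(v,w)$ has dimension $22$ in a product of dimension $270$. It is birational to a $\PP^4$-bundle over $\Hilb_2(S)\times M(3,0,-2)$.
\end{example}

\begin{example}\label{ex:sharp}
Both hypotheses of Theorem \ref{thm:main} are needed.
\begin{enumerate}
\item Let $n\ge m+2$. The classes $(1,0,1-n)$ and $(1,0,1-m)$ on a K3 surface span a sublattice of index $n-m$ in the lattice of the Hilbert--Chow wall. Here $\BN_1$ is the nested Hilbert scheme. Its dimension is at least $2n$, while $\rho_1=n+m+1$.
\item Let $S$ be an abelian surface with $\operatorname{NS}(S)=\ZZ H$ and $H^2=16$. Take $v=(0,H,0)$, $w=(0,0,1)$, and the geometric stability condition with $Z=\langle e^{i\omega},-\rangle$ and $\omega^2=2$. Then (L) holds, and $\Lambda$ is positive semi-definite. Pure sheaves of class $v$ receive no maps from semistable objects of phase one, so they are stable, as in Lemma \ref{lem:cone}.

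Some symmetric line bundle of class $H$ has five independent even sections. Vanishing to order four at the origin imposes four conditions on them. So there is an integral curve of arithmetic genus $9$ with a point of multiplicity at least four, and by the genus formula exactly four. Its strict transform in the blow-up has arithmetic genus $3$. Line bundles on the strict transform push forward to sheaves with four generators at the origin. With translations this gives $\dim\BN_4\ge5$, while $\rho_4=4$.
\end{enumerate}
\end{example}

\section{Brill--Noether loci for positive lattices}\label{sec:pos}

We now prove Theorem \ref{thm:positive}. Since the loci are determinantal, it suffices to bound their dimension from above.

\subsection{One or two morphisms}
By \eqref{eq:rot}, Theorem \ref{thm:positive}(1) follows from the next statement.

\begin{proposition}\label{prop:small}
For $k=1,2$ we have $\dim G^k(v,w)\le\rho_k(v,w)$.
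\end{proposition}

\begin{proof}
Put $u=w-v$ and $M=M(u)$. By Lemma \ref{lem:lines}, the morphism
\[
G^1(v,w)\to M(v)\times M(w)\times M
\]
is finite. The kernel of its derivative at $(E,F,\CC f)$ is $\ker\kappa_f$. By Lemma \ref{lem:kernel} and \eqref{eq:tangent}, the derivative has rank $\rho_1$ at every point. Generic smoothness gives $\dim G^1\le\rho_1$.

For $k=2$ we have $\rho_2=\dim M-2$, and we use the standard count for unsplit rational curves on a symplectic variety. Each point of $G^2$ gives a rational curve $\varphi(\PP(V))\subset M$. This curve determines the point. Indeed, by Lemma \ref{lem:lines} it determines the family \eqref{eq:family} up to a twist by $\cO(m)$. The twist is fixed by requiring that $R\Gamma(\cC)$ have class $w$. Then $F=R\Gamma(\cC)$ and $E=R\Gamma(\cC(-1))$, and $V$ is the image of $H^0(\cO(1))$ in $\Hom(E,F)$.

Let $B$ be a reduced irreducible component of $G^2$, and let $P\to B$ be the $\PP^1$-fibration with fibres $\PP(V)$. Consider the evaluation map $\pi\colon P\times_BP\to M\times M$. Off the diagonal, it factors \'etale locally through evaluation at $0$ and $\infty$ on $\operatorname{Mor}(\PP^1,M)$. As $T_M\cong T_M^\vee$, the derivative of the latter has rank
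\[
h^0(\varphi^*T_M)-h^0(\varphi^*T_M(-2))=\chi(\varphi^*T_M)=\dim M .
\]
So the image of $\pi$ has dimension at most $\dim M$.

Suppose that the fibre of $\pi$ over a pair of distinct points contains a curve. This curve is complete, and it is not contracted in $B$ because each $\varphi$ is finite. Pull $P$ back to its normalisation. We obtain a ruled surface with two-dimensional image in $M$, and two disjoint sections that are contracted. Both sections have negative self-intersection by the Hodge index theorem. But disjoint sections have opposite self-intersections, a contradiction. Hence $\pi$ is generically finite, and $\dim B+2\le\dim M$.
\end{proof}

\subsection{Descent of excess dimension}
From now on $\Lambda$ is positive definite, of discriminant $d=v^2w^2-\langle v,w\rangle^2$. We take $Q$ to be the Mukai pairing and write $|u|=\sqrt{u^2}$. Let $\BN_{=k}$ be the locus where $\hom(E,F)=k$. Call $(v,w,k)$ \emph{excessive} if $\BN_{=k}(v,w)$ is non-empty of dimension greater than $\rho_k$. Since $\rho_k$ is decreasing in the range $k,l\ge0$, all the loci $\BN_k(v,w)$ have expected dimension unless some $(v,w,k)$ is excessive.

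\begin{lemma}\label{lem:excess}
Let $(v,w,k)$ be excessive. Then $k\ge3$, and $(w,-v,l)$ is excessive. If $(v',w')$ is $(kv-w,v)$ or $(w,kw-v)$, then $(v',w',j)$ is excessive for some $j\ge k$.
\end{lemma}

\begin{proof}
The first two claims follow from Proposition \ref{prop:small} and \eqref{eq:rot}. By Lemma \ref{lem:cone}, we have $\dim G^k(v',w')>\rho_k(v',w')$. So for some $j\ge k$ the locus $\BN_{=j}(v',w')$ is non-empty and
\[
\dim\BN_{=j}(v',w')>\rho_k(v',w')-k(j-k)=\rho_j(v',w')+(j-k)\bigl(j+\langle v',w'\rangle\bigr).
\]
The last factor is the dimension of an $\Ext^1$ group, so it is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}(3)]
Here $d=3$. Suppose there is an excessive triple, and choose one of minimal size. After a rotation we have $\langle v,w\rangle\ge0$. By Lemma \ref{lem:excess}, the triple is blocked and $k\ge3$. Lemma \ref{lem:three} then gives a blocked triple $(v,w,3)$ with $G^3(v,w)\ne\emptyset$.

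We claim that the open sector spanned by $2w-v$ and $w-2v$ contains a vector of square $2$. The claim is symmetric in $v$ and $w$, so assume $v^2\le w^2$. Put $t=\langle v,w\rangle/v^2\in[0,\frac32]$. If $t<1$, then
\[
(v^2)^2-3\le\langle v,w\rangle^2\le(v^2-1)^2 .
\]
This forces $v^2=w^2=2$ and $\langle v,w\rangle=1$, and we take $w-v$. If $t\ge1$, write $w=tv+n$ with $n\perp v$. Then $|n|/|v|=\sqrt3/v^2\le\sqrt3/2$. So $2w-v$ makes an angle of at most $60^\circ$ with $v$, and $w-2v$ an angle of at least $120^\circ$. Equality requires $t=1$ in the first case and $t=\frac32$ in the second. The sector is thus wider than $60^\circ$, and contains a root of $A_2$.

By Proposition \ref{prop:spread}, we may now replace $(v,w)$ by a basis with $G^3(v,w)\ne\emptyset$ and $u^2=2$, where $u=w-v$. We obtain a morphism $\varphi\colon\PP^2\to M=M(u)$ to a fourfold of K3$^{[2]}$-type. We compute the integer $\int\varphi^*c_2(M)$.

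By \cite{OG}, we have $c_2(M)=\frac65q^\vee$, where $q^\vee\in\operatorname{Sym}^2H^2(M,\mathbb Q)$ is the dual of the Beauville--Bogomolov form. By \eqref{eq:family}, the class $\varphi^*\theta(z)$ has degree $\pm\langle z,v\rangle$ for $z\in u^\perp$. As $\theta$ is an isometry, $\int\varphi^*q^\vee$ is the square of the projection of $v$ to $u^\perp$. This square is
\[
v^2-\frac{\langle u,v\rangle^2}{2}=\frac d2=\frac32 .
\]
So $\int\varphi^*c_2(M)=\frac95$, a contradiction.
\end{proof}

\subsection{Almost all bases}

\begin{lemma}\label{lem:bounded}
There is a constant $R\ge d$ such that $\min(v^2,w^2)\le R$ for every blocked triple with $k\ge3$ and $G^k(v,w)\ne\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:three} we may take $k=3$. Suppose there is a sequence of such triples with $\min(v^2,w^2)\to\infty$. By symmetry assume $v^2\le w^2$. Then $t=\langle v,w\rangle/v^2$ satisfies $0\le t\le\frac32$ and $t^2\ge1-d/(v^2)^2$.

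Pass to a subsequence along which the line $\RR v$ converges, and fix a primitive $g\in\Lambda$ outside the limit line. Write $\pm g=yw-xv$ with $y\ge0$. Then $y=|\det(v,g)|\to\infty$. Pairing with $v$ gives
\[
\Bigl|t-\frac xy\Bigr|\le\frac{|g|}{y\,|v|}\to0 .
\]
So eventually $\frac35\le\frac xy\le\frac53$. Proposition \ref{prop:spread} now gives $\dim M(g)\ge b(x,y)-1\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}(2)]
Call a basis \emph{exceptional} if it occurs in an excessive triple. By invariance under rotation, this depends only on the set $\{\pm v,\pm w\}$. We therefore use the term for bases of either orientation.

Let $(v,w)$ be exceptional. Choose signs so that $t=\langle v,w\rangle/v^2\ge0$, and note that $w^2=t^2v^2+d/v^2$. Lemmas \ref{lem:excess} and \ref{lem:bounded} give:
\begin{itemize}
\item[$(*)$] If $R<v^2\le w^2$, then $(v,w-kv)$ is exceptional for some integer $k$ with $3\le k<2t$.
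\end{itemize}
We deduce three restrictions on $t$.
\begin{enumerate}
\item[(a)] \emph{If $R<v^2\le w^2$, then $t>2$.} Otherwise $k=3$ and $\frac32<t\le2$. The exceptional basis $(v,3v-w)$ then has parameter in $[1,\frac32)$, contradicting $(*)$.
\item[(b)] \emph{If $v^2>4R$, then $t\notin[\frac12,2]$.} Otherwise $w^2<v^2$ by (a). We also have $w^2\ge v^2/4>R$ and $\langle v,w\rangle/w^2<1/t\le2$. This contradicts (a) for $(w,v)$.
\item[(c)] \emph{If $v^2>4R$, then $t\notin(2,\frac52]$.} Otherwise $(*)$ holds with $k=3$ or $4$. Then $|t-k|\in[\frac12,2]$, contradicting (b).
\end{enumerate}

Suppose that $4R<v^2\le w^2$, so that $t>\frac52$. Apply $(*)$ repeatedly, keeping $v$. Each step lowers the parameter. By (b) and (c), the new value is either greater than $\frac52$, so that we can continue, or less than $\frac12$. We end with an exceptional basis $(w',v)$, where $w'=w-mv$ and $|t-m|<\frac12$. It satisfies
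\[
w'^2<v^2,\qquad |m|\ge3,\qquad |w|\ge\bigl(|m|-\tfrac12\bigr)|v| .
\]
These conclusions do not depend on the choice of signs. Call $(w',v)$ the parent of $(v,w)$.

Since $\sum_{m\ge3}(m-\frac12)^{-2}<\sum_{m\ge3}\frac1{m(m-1)}=\frac12$, there is $s\in(1,2)$ with
\[
\vartheta:=\sum_{|m|\ge3}\bigl(|m|-\tfrac12\bigr)^{-s}<1 .
\]
Give an exceptional basis with $v^2\le w^2$ the weight $|w|^{-s}$. Those with $v^2\le4R$ have finite total weight, as there are finitely many such $v$ and for each of them $w$ lies on two lines. Every other exceptional basis descends from one of these. The children of a basis have total weight at most $\vartheta$ times its own. Hence the total weight is finite, and only $O(N^{s/2})$ exceptional bases have $v^2,w^2\le N$.

Finally, every sufficiently long primitive vector belongs to a basis whose other vector is shorter. So the number of all bases with $v^2,w^2\le N$ grows at least linearly in $N$.
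\end{proof}

\end{document}
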